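\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rc}{\check{\mathcal{R}}}
\newcommand{\Kc}{\check{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\ts}{\widetilde{\sigma}}

\title{A short proof of boundary integrability\\ for the multi-species ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cramp\'e, Finn, Ragoucy and Vanicat found a family of integrable boundaries for the ASEP
with any number of species. They showed that these boundaries represent an algebra
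generalising the boundary Hecke algebra, and that this algebra can be Baxterised.

We give short proofs of both facts. The defining relation of the algebra, originally checked
by computer, is obtained by writing it as a single commutator and using the eigenvectors of
the boundary matrix. The Baxterisation is obtained from four evident zeros of a quartic
polynomial.
\end{abstract}

\section{Introduction}

In the asymmetric simple exclusion process (ASEP), particles move along a line with a bias,
and at most one of them occupies each site \cite{Liggett,Spitzer}. When the ends of the line are
coupled to reservoirs, it is a standard test case for the physics of systems out of equilibrium.
The bulk dynamics stays integrable when there are several species of particles, but only
special reservoirs are then compatible with integrability. These are selected by the reflection
equation \cite{Skl}.

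The two-species case was treated in \cite{CMRV}. For an arbitrary number of species, Cramp\'e, Finn,
Ragoucy and Vanicat \cite{CFRV} found a family of solutions labelled by four integers and two
rates; see also the thesis \cite{Van}. Their proof has three parts. First, a new algebra is
Baxterised, by means of four families of auxiliary identities. Second, the relation of this algebra
is reduced to systems with at most six states per site, and these are checked by computer.
Third, the resulting $K$-matrix is put in closed form through a further reduction and verification.

Part of the family is covered by the theory of Hecke algebras. The action of the boundary (type $B$)
Hecke algebra on tensor space is classical \cite{DM,Green}, and has been used for the open ASEP in
\cite{Buf,CGGW}. Baxterisations are known for this algebra \cite{LM} and for its cyclotomic
and affine versions \cite{IO,KM}. However, the general boundary of \cite{CFRV} has four distinct
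eigenvalues, and the substitution leading to the affine Hecke algebra is singular for it.
There is also a complete list of invertible solutions for the Bazhanov--Jimbo $R$-matrix \cite{RV}.
It does not transfer directly to the ASEP, whose $R$-matrix differs by a non-factorisable twist
\cite{CMRV}.

Our aim is to prove the result of \cite{CFRV}, for the whole family, by an argument that can be
checked by hand. The statements are due to those authors, and only the proofs are new. The tools are
familiar ones: merging neighbouring species, the type $B$ action just mentioned, and
fixing a polynomial by its zeros. We use no result of the papers above in the proofs, and no induction.

Section \ref{sec:model} fixes the model and the reflection equation. Section \ref{sec:bound}
describes the boundaries, diagonalises them and states the theorem. The proof occupies
section \ref{sec:alg}.

\section{The multi-species ASEP}\label{sec:model}

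\subsection{Definition of the model}

Each of $L$ sites carries a species $\tau\in\{1,\dots,N\}$, where $1$ stands for a hole.
Let $V=\CC^N$ have basis $\ket{1},\dots,\ket{N}$, and put $\ket{i,j}=\ket{i}\otimes\ket{j}$.
The span of the $\ket{\tau}$ with $a\le\tau\le b$ is denoted by $V_{[a,b]}$.

\paragraph{In the bulk.}
Neighbouring species $(i,j)$ are exchanged at rate $1$ if $i>j$, and at rate $q$ if $i<j$.
We take $q>0$, $q\neq1$, and write
\[ u=q-1 . \]
The local Markov matrix $\fm$ is therefore given by $\fm\ket{i,i}=0$ and, for $i<j$,
\begin{equation}\label{eq:m}
 \fm\ket{j,i}=\ket{i,j}-\ket{j,i},\qquad \fm\ket{i,j}=q\big(\ket{j,i}-\ket{i,j}\big).
\end{equation}

\paragraph{At the boundaries.}
The species at the first and last sites change according to $N\times N$ Markov matrices $B$ and
$\overline B$, whose columns sum to zero. The generator of the process is
$M=B_1+\sum_{i=1}^{L-1}\fm_{i,i+1}+\overline B_L$.

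\subsection{Integrability with open boundaries}

Let $P$ be the flip of $V\otimes V$. The $R$-matrix of the model is
\begin{equation}\label{eq:R}
 R(x)=P\Big(1+\frac{x-1}{qx-1}\,\fm\Big).
\end{equation}
A left boundary $B$ is called \emph{integrable} if there is a matrix $K(x)$ such that
\begin{gather}
 R_{12}(x/y)\,K_1(x)\,R_{21}(xy)\,K_2(y)=K_2(y)\,R_{12}(xy)\,K_1(x)\,R_{21}(x/y),\label{eq:RE}\\
 K(x)K(1/x)=1,\qquad K(1)=1,\qquad B=\frac{q-1}{2}\,K'(1).\label{eq:unit}
\end{gather}
One such matrix at each end is the input for Sklyanin's commuting transfer matrices \cite{Skl},
from which $M$ is derived. The stochastic version of that construction is reviewed in \cite{CRV}.

\section{The integrable boundaries}\label{sec:bound}

\subsection{Left and right boundary matrices}\label{sec:family}

Choose integers $1\le s_1\le s_2<f_2\le f_1\le N$ with $s_2-s_1=f_1-f_2$, and set
$\bar\tau=s_1+f_1-\tau$. Choose rates $\alpha,\gamma>0$ with $\alpha+\gamma+u>0$, and set
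\begin{equation}\label{eq:par}
 \sigma=\alpha+\gamma,\qquad \ts=\sigma+u,\qquad
 \ta=\frac{\ts}{\sigma}\,\alpha,\qquad \tg=\frac{\ts}{\sigma}\,\gamma,\qquad \sigma'=\alpha+\tg .
\end{equation}
Note that $\ta+\tg=\ts$. The left boundaries of \cite{CFRV} have the following transitions.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|}
\hline
Class & Range & Transitions\\ \hline
very slow & $\tau<s_1$ & $\tau\to s_1$ at rate $\gamma$, \ $\tau\to f_1$ at rate $\alpha$\\
slow & $s_1\le\tau\le s_2$ & $\tau\to\bar\tau$ at rate $\alpha$\\
intermediate & $s_2<\tau<f_2$ & type I: none\\
 & & type II: $\tau\to s_2$ at rate $\tg$, \ $\tau\to f_2$ at rate $\alpha$\\
fast & $f_2\le\tau\le f_1$ & $\tau\to\bar\tau$ at rate $\tg$\\
very fast & $f_1<\tau$ & $\tau\to s_1$ at rate $\tg$, \ $\tau\to f_1$ at rate $\ta$\\ \hline
\end{tabular}
\end{center}
All intermediate species have the same type. Types I and II give the matrices called
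$B^0(\alpha,\gamma|s_1,s_2,f_2,f_1)$ and $B(\alpha,\gamma|s_1,s_2,f_2,f_1)$ in \cite{CFRV}.
We write $B$ for either of them.

The right boundaries are the matrices $UBU$, with $U\ket{\tau}=\ket{N+1-\tau}$ and $B$ any member
of the family. They are derived from $UK(1/x)U$, so they require no separate proof.

\subsection{Eigenspaces}

Write $V=V_0\oplus W_s\oplus W_f$, where
\[
 V_0=V_{[s_1,f_1]},\qquad
 W_s=\operatorname{span}\{\ket{\tau}-\ket{s_1}:\tau<s_1\},\qquad
 W_f=\operatorname{span}\{\ket{\tau}-\ket{f_1}:\tau>f_1\}.
\]

\begin{lemma}\label{lem:eig}
The matrix $B$ acts as $-\sigma$ on $W_s$ and as $-\ts$ on $W_f$. It preserves $V_0$, where it
satisfies $B(B+\sigma')=0$.
\end{lemma}

\begin{proof}
By the table, $B+\sigma$ sends every $\ket{\tau}$ with $\tau\le s_1$ to
$\gamma\ket{s_1}+\alpha\ket{f_1}$. Likewise, $B+\ts$ sends every $\ket{\tau}$ with $\tau\ge f_1$ to
$\tg\ket{s_1}+\ta\ket{f_1}$. This proves the first claim.

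For slow $\tau$, the matrix $B+\sigma'$ sends both $\ket{\tau}$ and $\ket{\bar\tau}$ to
$\rho_\tau=\tg\ket{\tau}+\alpha\ket{\bar\tau}$, and $B\rho_\tau=0$. An intermediate species is
killed by $B$ in type I, and is sent to $\rho_{s_2}$ by $B+\sigma'$ in type II.
\end{proof}

\subsection{The $K$-matrix}

Split $B=b_0+b_0^++b_0^-$, where
\[
 b_0^+\ket{\tau}=\gamma\big(\ket{s_1}-\ket{\tau}\big)\ \ (\tau<s_1),\qquad
 b_0^-\ket{\tau}=\ta\big(\ket{f_1}-\ket{\tau}\big)\ \ (\tau>f_1),
\]
and all other columns of $b_0^\pm$ vanish.

\begin{theorem}[\cite{CFRV}]\label{thm}
For every $N$ and every matrix $B$ of section \ref{sec:family}, the matrix
\begin{equation}\label{eq:K}
 K(x)=1+\frac{\sigma\,(x^2-1)}{(\gamma x+\alpha)(\ts x-\sigma)}\;b(x),\qquad
 b(x)=b_0+x\,b_0^++\frac1x\,b_0^-,
\end{equation}
satisfies \eqref{eq:RE} and \eqref{eq:unit}. In particular, $B$ is integrable.
\end{theorem}

The theorem follows from Propositions \ref{prop:bax}, \ref{prop:rel} and \ref{prop:K} below, which
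are the three propositions of \cite[section 4]{CFRV}.

\section{Algebraic proof of integrability}\label{sec:alg}

From now on, a one-site matrix applied to $V\otimes V$ acts on the first factor.

\subsection{The Hecke generator}

Put $T=\fm+q$. Then \eqref{eq:m} reads
\begin{equation}\label{eq:T}
 T\ket{i,j}=\ket{j,i}+u\,\ket{\max(i,j),\min(i,j)} .
\end{equation}
This formula has two immediate consequences.
\begin{itemize}
\item \textbf{Exchange.} If $v\in V_{[1,k]}$ and $w\in V_{[k,N]}$ for some $k$, then
\begin{equation}\label{eq:exch}
 T(v\otimes w)=q\,w\otimes v,\qquad (T-u)(w\otimes v)=v\otimes w .
\end{equation}
In particular, $T^2=uT+q$.
\item \textbf{Merging.} If $\phi$ is a non-decreasing map of $\{1,\dots,N\}$ to itself, extended
linearly to $V$, then $\phi\otimes\phi$ commutes with $T$.
\end{itemize}
With $e_1=T/\sqrt q$ and $\omega=u/\sqrt q$, we get the Hecke relation
\begin{equation}\label{eq:hecke}
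 e_1^2=\omega e_1+1,\qquad\text{that is,}\qquad e_1^{-1}=e_1-\omega .
\end{equation}
For any $e_1$ obeying \eqref{eq:hecke}, the Baxterised element \cite{Jones} is
$\Rc(x)=xe_1-e_1^{-1}$. It satisfies
\begin{equation}\label{eq:Runit}
 \Rc(1)=\omega,\qquad \Rc(x)\Rc(1/x)=\kappa(x):=\omega^2+2-x-1/x .
\end{equation}
For the ASEP, $R_{12}(x)$ and $R_{21}(x)$ equal $P\Rc(x)$ and $\Rc(x)P$, up to the common factor
$\sqrt q/(qx-1)$. Conjugation by $P$ thus turns \eqref{eq:RE} into
\begin{equation}\label{eq:bRE}
 \Rc(x/y)\,K(x)\,\Rc(xy)\,K(y)=K(y)\,\Rc(xy)\,K(x)\,\Rc(x/y).
\end{equation}

\subsection{Baxterisation at the boundary}

\begin{proposition}\label{prop:bax}
Let $e_0,e_1$ belong to a unital complex algebra $\cA$, with $e_1$ obeying \eqref{eq:hecke}. Define
the formal series in $x-1$
\begin{equation}\label{eq:Kc}
 \Kc(x)=A(x)\,A(1/x)^{-1},\qquad A(x)=1-(x-1)e_0 .
\end{equation}
Then $\Kc(x)\Kc(1/x)=1$. Moreover, $\Kc$ solves \eqref{eq:bRE} if and only if
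\begin{equation}\label{eq:rel}
 e_1e_0e_1e_0-e_0e_1e_0e_1=\omega\,(e_0^2e_1e_0-e_0e_1e_0^2).
\end{equation}
\end{proposition}

\begin{proof}
Unitarity is clear. Relation \eqref{eq:rel} says that the commutator
\begin{equation}\label{eq:C}
 C=[\,e_1-\omega e_0\,,\,e_0e_1e_0\,]
\end{equation}
vanishes. Let $F(x,y)\in\cA[[x-1,y-1]]$ be the left side of \eqref{eq:bRE} minus the right side,
evaluated for $\Kc$. Then $D(y)=y^2A(1/y)F(x,y)A(1/y)$ is given by
\[
 D(y)=y^2\Big(A(1/y)\,\Rc(x/y)\,\Kc(x)\,\Rc(xy)\,A(y)-A(y)\,\Rc(xy)\,\Kc(x)\,\Rc(x/y)\,A(1/y)\Big).
\]
This is a polynomial in $y$ of degree at most four, and it has four evident zeros.
At $y=\pm1$ the two products are identical. At $y=x$ and at $y=1/x$, one factor $\Rc$ is the scalar
$\omega$, and both products reduce to $\omega A(x)\Rc(x^2)A(x)$.

Hence $D$ is determined by its constant term.\footnote{Applying any linear form on $\cA$ to the
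coefficients gives an ordinary polynomial over the field $\CC((x-1))$, in which
$1,-1,x,1/x$ are distinct. The same device shows that non-zero scalar series can be cancelled.}
This term is $D(0)=x\,\Phi(\Kc(x))$, where $\Phi$ is the linear map
\[
 \Phi(Z)=e_0\,e_1Ze_1^{-1}\,(1+e_0)-(1+e_0)\,e_1^{-1}Ze_1\,e_0 .
\]
We conclude that
\begin{equation}\label{eq:key}
 y^2A(1/y)\,F(x,y)\,A(1/y)=(1-y^2)(1-xy)(x-y)\;\Phi(\Kc(x)).
\end{equation}
Clearly $\Phi(1)=0$. Substituting $e_1^{-1}=e_1-\omega$ gives $\Phi(e_0)=-C$, because the two
terms $e_0e_1e_0e_1e_0$ cancel. Since $\Kc(x)=1-2(x-1)e_0+O((x-1)^2)$, it follows that
\begin{equation}\label{eq:first}
 \Phi(\Kc(x))=2(x-1)\,C+O\big((x-1)^2\big).
\end{equation}

If $F=0$, then \eqref{eq:key} and \eqref{eq:first} give $C=0$.

Conversely, suppose $C=0$. The same two equations show that $(x-1)^2$ divides $F(x,y)$, so that
$(y-1)^2$ divides $F(y,x)$. By \eqref{eq:Runit},
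\[
 \kappa(x/y)\,F(x,y)=-\Rc(x/y)\,F(y,x)\,\Rc(x/y),
\]
so $(y-1)^2$ also divides $\kappa(x/y)F(x,y)$. Multiply \eqref{eq:key} by $\kappa(x/y)$ and take
the coefficient of $y-1$. The result is $0=2(x-1)^2\kappa(x)\,\Phi(\Kc(x))$.
Therefore $\Phi(\Kc(x))=0$, and $F=0$ by \eqref{eq:key}.
\end{proof}

\paragraph{Relation to affine Hecke algebras.}
It is shown in \cite{CFRV} that, when $1+e_0$ is invertible, $e_0(1+e_0)^{-1}$ obeys the boundary
relation of the affine Hecke algebra. In that case \eqref{eq:Kc} is, up to normalisation, the
rational solution of Isaev and Ogievetsky \cite{IO}, who derive it from the centre of that algebra.
The argument above needs no such invertibility.

\subsection{Application to the boundary matrices}

\begin{proposition}\label{prop:rel}
For every matrix $B$ of section \ref{sec:family}, the operators
\begin{equation}\label{eq:e0}
 e_0=\frac{B+\ts}{1-q},\qquad e_1=\frac{\fm+q}{\sqrt q}
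\end{equation}
on $V\otimes V$ satisfy \eqref{eq:rel}.
\end{proposition}

\begin{proof}
Put $X=B+\ts$ and $H=T+X$. Then $e_0=-X/u$ and $e_1-\omega e_0=H/\sqrt q$. By \eqref{eq:C}, we must
show that
\[
 \Delta=[H,XTX]
\]
vanishes. We have $V\otimes V=\cN_f+\cN_s+V_0\otimes V_0$, where
\[
 \cN_f=W_f\otimes V+V\otimes W_f,\qquad \cN_s=W_s\otimes V+V\otimes W_s .
\]
The spaces $\cN_f$ and $\cN_s$ are the kernels of $\phi\otimes\phi$ for $\phi(\tau)=\min(\tau,f_1)$
and $\phi(\tau)=\max(\tau,s_1)$ respectively. They are thus stable under $T$, by merging.
They are stable under $X$ by Lemma \ref{lem:eig}, and hence under $H$.

\medskip\noindent\textbf{1. Very fast species.}
By Lemma \ref{lem:eig}, the one-site matrix $X$ kills $W_f$, and its image lies in
$V_0\oplus W_s=V_{[1,f_1]}$. Since $W_f\subset V_{[f_1,N]}$, the exchange rule \eqref{eq:exch} gives
\[
 \cN_f\ \xrightarrow{\ X\ }\ V_{[1,f_1]}\otimes W_f\ \xrightarrow{\ T\ }\
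 W_f\otimes V_{[1,f_1]}\ \xrightarrow{\ X\ }\ 0 .
\]
So $XTX$ vanishes on the $H$-stable space $\cN_f$, and therefore so does $\Delta$.

\medskip\noindent\textbf{2. Very slow species.}
In the same way, $X-u=B+\sigma$ kills $W_s\subset V_{[1,s_1]}$ and has its image in $V_{[s_1,N]}$,
so that
\[
 \cN_s\ \xrightarrow{\ X-u\ }\ V_{[s_1,N]}\otimes W_s\ \xrightarrow{\ T-u\ }\
 W_s\otimes V_{[s_1,N]}\ \xrightarrow{\ X-u\ }\ 0 .
\]
Expanding with $T^2=uT+q$, we find
\[
 (X-u)(T-u)(X-u)=XTX-u(H-u)^2+uq .
\]
The commutator of this operator with $H$ is again $\Delta$. Hence $\Delta$ vanishes on $\cN_s$.

\medskip\noindent\textbf{3. Reduction to a braid relation.}
For the rest of the proof we work on $V_0\otimes V_0$, which is stable under $T$ and $X$.
Here $X$ obeys a quadratic equation with roots $\ts$ and $\ts-\sigma'=u\alpha/\sigma$. Their product
is $u\ta$, so $[X,XTX]=-u\ta\,[T,X]$. Put
\[
 S=B+\tg,\qquad Q_c=(S+c)\,T\,(S+c)-uc\,(S+c)\qquad(c\in\CC).
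\]
Since $X=S+\ta$, we have just shown that $\Delta=[T,Q_{\ta}]$. The commutator $[T,Q_c]$ does not
depend on $c$, because $[T,ST+TS]=[T^2,S]=u[T,S]$. Thus
\begin{equation}\label{eq:braid}
 \Delta=[T,Q_\alpha]=[T,STS]=[TST,S].
\end{equation}
If an operator $Y$ satisfies $Y^2=aY+a'$ with scalars $a,a'$, then $[Y,Z]\,Y=(a-Y)\,[Y,Z]$ for any $Z$,
so the kernel of $[Y,Z]$ is stable under $Y$. Both $T$ and $S$ are quadratic.
By \eqref{eq:braid}, $\ker\Delta$ is stable under both.

\medskip\noindent\textbf{4. At least one slow or fast species.}
Let $j$ be fast. Then $S\ket{j}=\tg\ket{\bar\jmath}$, and $S$ preserves $V_{[\bar\jmath,j]}$.
For $v\in V_{[\bar\jmath,j]}$, the exchange rule gives
\begin{equation}\label{eq:chain}
 v\otimes\ket{j}\ \overset{T}{\longmapsto}\ q\,\ket{j}\otimes v\ \overset{S}{\longmapsto}\
 q\tg\,\ket{\bar\jmath}\otimes v\ \overset{T}{\longmapsto}\ q^2\tg\;v\otimes\ket{\bar\jmath}.
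\end{equation}
On $V_{[\bar\jmath,j]}\otimes\ket{j}$, then, $TST$ changes only the second factor, whereas $S$ changes
only the first. So $\Delta=[TST,S]$ kills $v\otimes\ket{j}$. By step 3, it kills all four vectors in
\eqref{eq:chain}. As $q\tg\ne0$, this covers every $\ket{i,k}\in V_0\otimes V_0$ with $i,k$ not both
intermediate: take $j=\max(i,k,\bar\imath,\bar k)$.

\medskip\noindent\textbf{5. Two intermediate species.}
In type I, these states span a $T$-stable space on which $S$ is a scalar, so $\Delta$ vanishes there.

In type II, $S+\alpha=B+\sigma'$ sends every $\ket{i}$ with $s_2\le i\le f_2$ to
$\rho=\tg\ket{s_2}+\alpha\ket{f_2}$. For $s_2\le i,k\le f_2$, the exchange rule gives
\[
 T(\rho\otimes\ket{k})=\ket{k}\otimes\rho'+u\alpha\,\ket{f_2,k},\qquad
 \rho'=q\tg\ket{s_2}+\alpha\ket{f_2},
\]
and hence $Q_\alpha\ket{i,k}=\rho\otimes\rho'$. By \eqref{eq:T}, it follows that
$\Delta\ket{i,k}=[T,Q_\alpha]\ket{i,k}=(T-q)(\rho\otimes\rho')$. This vector does not depend on $i$ or $k$,
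and it is zero for $i=k=f_2$ by step 4.
\end{proof}

It remains to recognise \eqref{eq:K} as the Baxterisation of \eqref{eq:e0}.

\begin{proposition}\label{prop:K}
With $e_0$ as in \eqref{eq:e0}, the matrices \eqref{eq:K} and \eqref{eq:Kc} are related by
\begin{equation}\label{eq:KK}
 K(x)=\frac{\ts/x-\sigma}{\ts x-\sigma}\;\Kc(x).
\end{equation}
\end{proposition}

\begin{proof}
The matrix $b_0^+$ is $-\gamma$ on $W_s$ and zero on $V_0\oplus W_f$. The matrix $b_0^-$ is $-\ta$ on
$W_f$ and zero on $V_0\oplus W_s$. By Lemma \ref{lem:eig}, $V$ is therefore the direct sum of four
subspaces on which all the matrices involved are scalars:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|}
\hline
\text{Subspace} & e_0 & b(x) & \Kc(x)\\ \hline
V_0\cap\ker B & -\ts/u & 0 & (\ts x-\sigma)/(\ts/x-\sigma)\\
V_0\cap\ker(B+\sigma') & -\alpha/\sigma & -\sigma' & x(\alpha x+\gamma)/(\gamma x+\alpha)\\
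W_s & -1 & -(\gamma x+\alpha) & x^2\\
W_f & 0 & -\ts(\gamma x+\alpha)/(\sigma x) & 1\\ \hline
\end{array}
\]
Equation \eqref{eq:KK} amounts to
\[
 \ts x-\sigma+\frac{\sigma(x^2-1)}{\gamma x+\alpha}\,b(x)=(\ts/x-\sigma)\,\Kc(x).
\]
This is immediate in rows one, three and four. In row two, where $\sigma\sigma'=\sigma\alpha+\ts\gamma$,
it is the identity
\[
 (\gamma x+\alpha)(\ts x-\sigma)-(x^2-1)(\sigma\alpha+\ts\gamma)=(\ts-\sigma x)(\alpha x+\gamma).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Propositions \ref{prop:bax} and \ref{prop:rel}, $\Kc$ is unitary and solves \eqref{eq:bRE}. This holds
as formal series, and hence as rational functions. The scalar in \eqref{eq:KK} has the form
$g(1/x)/g(x)$, so $K$ has both properties too, and \eqref{eq:RE} follows. Finally, \eqref{eq:K} gives
$K(1)=1$ and $K'(1)=\frac2u\,b(1)=\frac2u\,B$.
\end{proof}

All these identities are rational in $\alpha$, $\gamma$ and $q$, once \eqref{eq:rel} is written as
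$\Delta=0$. They therefore extend to all values of the parameters at which they are defined,
such as $q=0$ or $\gamma=0$.

\paragraph{The minimal polynomial.}
The table also gives the relation found in \cite{CFRV},
\[
 e_0\,(e_0+1)\Big(e_0+\frac{\alpha}{\sigma}\Big)\Big(e_0+\frac{\ts}{u}\Big)=0 .
\]
Under the assumptions of section \ref{sec:family} the four roots are distinct. The last two are always
eigenvalues of $e_0$. The roots $-1$ and $0$ are eigenvalues exactly when there are very slow and
very fast species, respectively. If both classes are empty, then $S$ and $T$ represent the boundary Hecke
algebra, by \eqref{eq:braid}. Otherwise $B$ has at least three eigenvalues, so it cannot be a polynomial
in a generator obeying a quadratic relation. This recovers the observation of \cite{CFRV} that the
boundary Hecke algebra does not account for the whole family.

\section{Conclusion and perspectives}

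We have proved the integrability of all the boundaries of \cite{CFRV}, together with the Baxterisation
of their algebra, without computer algebra. In the ASEP representation, the relation of that algebra says
that $XTX$ commutes with the two-site generator $\fm+B_1$. This form explains the role of the extreme
species: on the subspaces they contribute, $XTX$ or its shifted version is simply zero. The other species
carry a representation of the ordinary boundary Hecke algebra.

It is conjectured in \cite{CFRV} that the family contains every Markovian solution with at least two free
parameters. We have not addressed this question. The commutator \eqref{eq:C}, which contains no spectral
parameter, may be a convenient starting point for solutions of the form \eqref{eq:Kc}.

\end{document}
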